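\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RB}{\mathbb R}
\newcommand{\g}{\mathrm g}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\title[Scalar germs and singular holonomy]{Parallel Transport of Scalar Germs Recovers the Holonomy Groupoid of a Singular Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
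\subjclass[2020]{53C05, 53C12, 53C29}

\begin{document}

\begin{abstract}
We associate to every singularly foliated bundle a tower of diffeological pseudo-bundles of jets and germs along which leafwise paths lift smoothly. This extends MacDonald's lifting theorem and removes its hypothesis that conservation laws exist. We prove that, for every singular foliation, the germinal holonomy groupoid of the trivial line bundle is the Androulidakis--Skandalis groupoid, which solves a problem posed by MacDonald. For real analytic foliations infinite jets suffice, and jets of finite order suffice over each leaf with virtually polycyclic fundamental group. Finally we settle MacDonald's conjecture on first integrals: they recover the holonomy groupoid precisely when the foliation is regular.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the holonomy groupoid of an arbitrary singular foliation can be read off from the parallel transport of germs of real-valued functions. MacDonald \cite{Mac} attached holonomy groupoids to a singularly foliated bundle by transporting its \emph{conservation laws}, which are the jets or germs of sections left invariant by the foliation. His lifting theorem requires such laws to exist over every point, and for trivial bundles it produces only a quotient of the Androulidakis--Skandalis groupoid. We identify the conservation laws as the fixed points of a group action, and we transport all the orbits of this action. The hypothesis then becomes unnecessary, and no holonomy is lost.

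The holonomy groupoid $\HH(\FF)$ of a singular foliation $(M,\FF)$ was constructed by Androulidakis and Skandalis \cite{AS}. Debord \cite{Deb} proved that it is smooth along leaves, Androulidakis and Zambon \cite{AZ} embedded it in a groupoid of classes of germs of maps between slices, and Garmendia and Villatoro \cite{GV} obtained it as a quotient of a diffeological path space. Descriptions by germs that avoid slices appear in \cite{Fra,LLR}. More recently, holonomy groupoids have been constructed for Lie algebroids \cite{JV} and for singular subalgebroids of non-integrable algebroids \cite{TZ}. Jets of holonomy are considered in \cite[Remark A.13]{AZ}; they are used by Francis \cite{Fra} to describe the groupoids of foliations tangent to a hypersurface, and Fischer and Laurent-Gengoux \cite{FL} classify formal neighbourhoods of leaves.

The approach through parallel transport in bundles is due to MacDonald, in \cite{Mac0} for regular foliations and in \cite{Mac} for singular ones. In \cite[Section 5]{Mac} he asks whether, for every $\FF$, some pseudo-bundle with a lifting map has holonomy groupoid $\HH(\FF)$. He also conjectures that first integrals achieve this only in the regular case. We know of no earlier answer to either question. We now describe our results.

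Section~\ref{sec2} fixes notation and recalls what we need about $\HH(\FF)$. In Section~\ref{sec3} we attach to a singularly foliated bundle $\pi_B\colon B\to M$ and a point $x\in M$ a group $K_x(\pi_B)$ of \emph{inner germs}. It acts on the $k$-jets of sections at $x$ for $k\le\infty$, and on their germs, which we index by $k=\g$. The orbits form the \emph{reduced pseudo-bundle} $\Gb_k(\pi_B)$. Its fibre over $x$ depends only on the restriction of the data to a neighbourhood of $x$. Section~\ref{sec4} begins with the following extension of \cite[Theorem 1.1]{Mac}.

\begin{Theorem}[see Theorems~\ref{lift} and~\ref{hier}]\label{A}
Let $\pi_B$ be any singularly foliated bundle and let $k\in\{0,1,\dots,\infty,\g\}$. There is a smooth lifting map
\[
\PP(\FF)\times_M\Gb_k(\pi_B)\longrightarrow\PP\big(\Gb_k(\pi_B)\big)
\]
which solves a parallel transport equation and restricts to MacDonald's lifting map on conservation laws. The associated holonomy groupoids form a hierarchy
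\[
\Hb^{\g}(\pi_B)\to\Hb^{\infty}(\pi_B)\to\cdots\to\Hb^{1}(\pi_B)\to\Hb^{0}(\pi_B).
\]
\end{Theorem}

Our main result identifies the top of this hierarchy.

\begin{Theorem}[see Theorem~\ref{main}]\label{B}
For every singular foliation $(M,\FF)$ there is a canonical isomorphism of diffeological groupoids
\[
\Hb^{\g}(\pi_{M\times\RB})\cong\HH(\FF).
\]
More generally, $\Hb^{\g}(\pi_B)$ surjects onto $\HH(\FF)$ whenever $\pi_B$ has fibres of positive dimension and admits an invariant germ over each point.
\end{Theorem}

This should be compared with \cite[Theorem 4.15]{Mac}, which uses the fibre $\RB^{\dim M}$ and obtains a quotient of $\HH(\FF)$. For that fibre, our isomorphism follows quickly from the known descriptions of $\HH(\FF)$ by transporting a coordinate chart. The difficulty lies in reaching the smallest possible fibre dimension, since a single function has an infinite-dimensional stabiliser when $\dim M\geq2$. We construct a function whose stabiliser fixes a prescribed nowhere dense set pointwise. We then find such a set so fine that a symmetry of $\FF$ fixing it, and fixing the zeros of $\FF$, must be inner.

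Jets cannot detect flat holonomy. In the analytic case, however, Artin approximation shows that they lose nothing.

\begin{Theorem}[see Theorem~\ref{analytic}]\label{C}
If $\FF$ is real analytic, then $\Hb^{\infty}(\pi_{M\times\RB})\cong\HH(\FF)$. If moreover a leaf $L$ has virtually polycyclic fundamental group, then $\HH(\FF)\to\Hb^{k}(\pi_{M\times\RB})$ is bijective over $L$ for some finite $k$.
\end{Theorem}

Section~\ref{sec4} ends with the groupoids $\HH(\pi_B^{k,\FF})$ of \cite{Mac}, which are built from conservation laws alone.

\begin{Theorem}[see Theorem~\ref{conj}]\label{D}
The isotropy groups of $\HH(\pi_B^{\g,\FF})$ are always countable. For $q\ge1$, the groupoid $\HH(\pi_{M\times\RB^q}^{\g,\FF})$ is isomorphic to $\HH(\FF)$ if and only if $\FF$ is regular.
\end{Theorem}

This proves \cite[Conjecture 4.17]{Mac} when regularity is understood as a property of the foliation. Read as a property of the Haefliger structure presenting the foliation, the conjecture has a simple counterexample (Remark~\ref{haef}). We also give a foliation of $\RB^2$ whose holonomy is not recovered by the conservation laws of any bundle at any order, so an enlargement such as ours is needed. Section~\ref{sec5} lists some remaining questions.

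\section{Background and prerequisites}\label{sec2}

\subsection{Notational conventions}

Manifolds are smooth, Hausdorff, second countable, connected and without boundary, and $n=\dim M\ge1$. We write $I_x$ for the ideal of functions vanishing at $x$, and $\Fl^X_t$ for the flow of a vector field $X$. Our reference for diffeology is \cite{IZ}. A \emph{subduction}, or \emph{pseudo-bundle}, is a smooth surjection through which plots lift locally. For a diffeological space $\mathcal X$, the space $\PP(\mathcal X)$ consists of pairs $(c,d)$, with $d\geq0$ and $c\colon[0,\infty)\to\mathcal X$ a smooth curve that is constant near $0$ and near $[d,\infty)$. It carries the functional diffeology.

We order the symbols $0<1<\dots<\infty<\g$. For a fibre bundle $\pi_B\colon B\to M$, the space $\Gamma_k(\pi_B)$ consists of $k$-jets of local sections if $k\le\infty$, and of germs if $k=\g$. It is a manifold for finite $k$ and a projective limit of manifolds for $k=\infty$. The plots of $\Gamma_\g(\pi_B)$ are locally of the form $u\mapsto[\sigma_u]_{x_u}$, with $x_u$ smooth and $\sigma_u(y)$ jointly smooth in $(u,y)$. If $\Phi$ is a bundle diffeomorphism covering $\varphi$, we write $\Phi\cdot\sigma=\Phi\circ\sigma\circ\varphi^{-1}$, for sections as well as for their jets and germs.

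\subsection{Singularly foliated bundles}

A \emph{singular foliation} $\FF$ is an involutive, locally finitely generated sheaf of $C^\infty_M$-modules of vector fields. Let $\FF_c$ denote its compactly supported global sections. A \emph{generating system near $x$} is a family $X_1,\dots,X_r$ in $\FF_c$ which generates $\FF$ on a neighbourhood of $x$. Any family inducing a basis of $\FF_c/I_x\FF_c$ is one, and we call it \emph{minimal at $x$}. The \emph{isotropy Lie algebra} at $x$ is $\mathfrak g_x=\{X\in\FF_c: X(x)=0\}/I_x\FF_c$. It vanishes exactly on the open dense set where the leaf dimension is locally constant, and on that set $\FF$ is a regular foliation \cite[Proposition 1.5]{AS}.

A \emph{singularly foliated bundle} \cite[Definition 4.3]{Mac} is a fibre bundle $\pi_B\colon B\to M$ with a $C^\infty_M$-linear, bracket-preserving sheaf morphism $\ell$ that lifts each element of $\FF$ to a vector field on $B$ projecting onto it. The lift is required to be complete: integral curves of $\ell(X)$ exist as long as their projections do. We shall not need the further smoothness axiom of \cite{Mac}. A product $M\times Q$ always carries the trivial lift $\ell(X)=(X,0)$. For a local section $\sigma$, put
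\[
\nabla_X\sigma=d\sigma(X)-\ell(X)\circ\sigma .
\]
This is a vertical vector field along $\sigma$, and it is $C^\infty_M$-linear in $X$. The section $\sigma$ is \emph{invariant to order $k$} at $x$ if, for every $X\in\FF_c$, the field $\nabla_X\sigma$ is $O(|y-x|^k)$ for finite $k$, is flat at $x$ for $k=\infty$, and vanishes near $x$ for $k=\g$. This is \cite[Definition 4.8]{Mac}, read for finite $k$ through the coordinate formula preceding it. The invariant jets or germs, also called conservation laws, form the subspace $\Gamma_k(\pi_B)^\FF$. When it surjects onto $M$, its holonomy groupoid is denoted $\HH(\pi_B^{k,\FF})$.

Given a generating system and $\lambda\in\RB^r$, we write $e^\lambda$ and $\hat e^\lambda$ for the time-one flows of $\sum\lambda_iX_i$ on $M$ and of $\sum\lambda_i\ell(X_i)$ on $B$.

\subsection{The Androulidakis--Skandalis groupoid}\label{ASsec}

Choose for each $x$ a generating system minimal at $x$ and a small neighbourhood $W_x$ of $(0,x)$ in $\RB^r\times M$, with source map $(\lambda,y)\mapsto y$ and range map $(\lambda,y)\mapsto e^\lambda(y)$. A point $(\lambda_0,y_0)\in W_x$ \emph{carries} every germ of a diffeomorphism at $y_0$ of the form $y\mapsto e^{\lambda(y)}(y)$, with $\lambda$ smooth and $\lambda(y_0)=\lambda_0$. The groupoid $\HH(\FF)$ is a quotient of the disjoint union of all finite composites of the $W_x$ and their inverses, and we give it the quotient diffeology. It does not depend on the choices made. We use the following facts.

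\begin{enumerate}
\item[(H1)] Composites and inverses of points carry the composites and inverses of their germs. Two points have the same class in $\HH(\FF)$ if and only if they carry a common germ, and they then carry the same germs. The unit $1_x$ is the class of $(0,x)\in W_x$. See \cite[Corollary 2.11]{AS} and \cite[Section 1.2]{AZ}. Thus each carried germ $\varphi$ has a class $[\varphi]\in\HH(\FF)$, and $\varphi\mapsto[\varphi]$ is multiplicative.
\item[(H2)] The restriction of $\HH(\FF)$ to a leaf $L$ is a transitive Lie groupoid with connected source fibres. Its isotropy group $\HH(\FF)^x_x$ has Lie algebra $\mathfrak g_x$, and the exponential of the class of $X$ is $[\Fl^X_1]$. See \cite{Deb} and \cite[Sections 1.2 and 1.3]{AZ}. In particular, the group of components of $\HH(\FF)^x_x$ is a quotient of $\pi_1(L,x)$.
\end{enumerate}

\section{Diffeological constructions}\label{sec3}

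\subsection{The leafwise path category}

Following \cite[Section 2.2]{GV}, we call a family $X_u$ of elements of $\FF$ \emph{smooth} if, locally in $u$ and on $M$, it has the form $\sum f_i(u,\cdot)X_i$ with $X_i\in\FF$ and $f_i$ jointly smooth. By linearity, $\ell(X_u)$ is then a smooth family of vector fields on $B$. For $B=M$ the next lemma is standard \cite{AS,GV}.

\begin{Lemma}\label{inv}
Let $X(t)$ be a smooth family in $\FF$, possibly with further parameters, and let $\varphi_t$ and $\Phi_t$ be the flows of $X(t)$ and $\ell(X(t))$. For $Y\in\FF$, the family $\varphi_t^*Y$ is a smooth family in $\FF$, and $\Phi_t^*\ell(Y)=\ell(\varphi_t^*Y)$ wherever $\Phi_t$ is defined.
\end{Lemma}

\begin{proof}
By subdividing time we may work with one generating system. Write $[X(t),X_i]=\sum a_{ij}(t,\cdot)X_j$ with $a_{ij}$ smooth. Then $\frac{d}{dt}\varphi_t^*X_i=\sum(a_{ij}\circ\varphi_t)\varphi_t^*X_j$. Hence $\varphi_t^*X_i=\sum m_{ij}(t,\cdot)X_j$, where the matrix $m$ solves $\dot m=(a\circ\varphi_t)m$ with $m(0)=1$. Since $\ell$ is linear and preserves brackets, the fields $\Phi_t^*\ell(X_i)$ solve the same linear equation. So they equal $\sum m_{ij}(t,\cdot)\ell(X_j)$.
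\end{proof}

\begin{Lemma}\label{straight}
Fix a generating system near $x$. There are a neighbourhood $W$ of $(0,x)$ in $\RB^r\times M$ and smooth maps $R_i\colon W\to\RB^r$ with the following property. If
\begin{equation}\label{ode}
\dot\lambda=\sum f_i(t)R_i(\lambda,y),\qquad\lambda(t_0)=0,
\end{equation}
then for every $b\in B_y$ the curve $b(t)=\hat e^{\lambda(t)}(b)$ solves $\dot b=\sum f_i(t)\ell(X_i)(b(t))$.
\end{Lemma}

\begin{proof}
The formula for the derivative of a flow in a parameter, together with Lemma~\ref{inv}, gives
\begin{equation}\label{duh}
\frac{\partial}{\partial\lambda_i}\hat e^\lambda(b)=\int_0^1\big((\hat e^{s\lambda})_*\ell(X_i)\big)\big(\hat e^\lambda(b)\big)\,ds=\sum_jc_{ij}(\lambda,y)\,\ell(X_j)\big(\hat e^\lambda(b)\big)
\end{equation}
for $b\in B_y$ and $(\lambda,y)$ near $(0,x)$. Here $c$ is smooth and does not depend on $b$. Moreover $c(0,y)=1$, because the matrix $m$ above is the identity when $\lambda=0$. Take $R_i$ to be the $i$th row of $c^{-1}$.
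\end{proof}

Let $X(t)$ be a smooth family supported in a fixed compact set, and let $\gamma$ be an integral curve. Apply Lemma~\ref{straight} to the coefficients of $X(t)$ along $\gamma$. Near each time it yields one interval on which all integral curves of $\ell(X(t))$ over $\gamma$ exist. Therefore $\Phi_t$ is a diffeomorphism of $B$ for all $t$.

\begin{Definition}
A \emph{leafwise path} is a triple $p=(x,X,d)$, where $x\in M$, $d\geq0$, and $(X(t))_{t\in\RB}$ is a smooth family in $\FF_c$ supported in a compact subset of $(0,d)\times M$. We write $\varphi^p_t$ and $\Phi^p_t$ for its flows from time $0$ on $M$ and $B$, and put $\gamma(t)=\varphi^p_t(x)$, $\varphi^p=\varphi^p_d$ and $\Phi^p=\Phi^p_d$. The source of $p$ is $x$ and its range is $\gamma(d)$. The plots of the set $\PP(\FF)$ of leafwise paths are the maps $(x_u,X_u,d_u)$ with $x_u$, $d_u$ and $X_u(t)$ smooth, and with supports lying, locally in $u$, in one compact subset of $M$.
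\end{Definition}

The product $p_1p_2=(x_2,\,X_2(t)+X_1(t-d_2),\,d_1+d_2)$ and the reversal $p^{-1}=(\gamma(d),-X(d-t),d)$ are smooth. They correspond to composition and inversion of the maps $\Phi^p$.

\begin{Remark}
The path category of \cite[Definition 3.15]{Mac} differs from ours in two ways. First, it records only the germ of $X(t)$ at $\gamma(t)$. By Theorem~\ref{lift}, our lifts depend only on this information. Second, it asks only that $X(t)(y)$ be jointly smooth. For regular foliations this is the same condition, but in general the stronger notion from \cite{GV} is needed for a comparison with $\HH(\FF)$. For example, let $\FF$ be generated on $\RB$ by $Y=\exp(-1/y^2)\partial_y$, and let $\chi$ be a bump function with $\chi(0)=1$. The family $t^{-1}\chi(y/t)Y$, extended by zero at $t=0$, is jointly smooth, yet its class in $\mathfrak g_0$ is unbounded. So is its lift to $\RB^2$ under $\ell(fY)=f(Y+\partial_v)$.
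\end{Remark}

\subsection{Inner germs}

\begin{Definition}
Fix a generating system near $x$. An \emph{inner germ} at $x$ is the germ, over a neighbourhood of $x$, of a map
\[
\hat\kappa(b)=\hat e^{\lambda(\pi_B(b))}(b),
\]
where $\lambda$ is smooth, $\lambda(x)=0$, and $\kappa(y)=e^{\lambda(y)}(y)$ is a local diffeomorphism at $x$. We denote the set of the $\hat\kappa$ by $K_x(\pi_B)$, and the set of the $\kappa$ by $K_x$.
\end{Definition}

\begin{Lemma}\label{inner}\leavevmode
\begin{enumerate}
\item $K_x(\pi_B)$ is a group, and it does not depend on the generating system.
\item $\Phi^p_tK_x(\pi_B)(\Phi^p_t)^{-1}=K_{\gamma(t)}(\pi_B)$ for every leafwise path $p$ with source $x$.
\item Let $X(t)$ and $X'(t)$ be compactly supported smooth families, with lifted flows $\Phi_t$ and $\Phi_t'$. Let $\gamma$ be the integral curve of $X$ starting at $x$. If $X(t)-X'(t)\in I_{\gamma(t)}\FF_c$ for all $t$, then $(\Phi'_t)^{-1}\Phi_t\in K_x(\pi_B)$.
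\item Each $\kappa\in K_x$ fixes the zeros of $\FF$ near $x$, and $d\kappa$ sends vectors tangent to leaves to vectors tangent to leaves.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f_i(t,y)$ be piecewise smooth in $t\in[0,T]$ and smooth in $y$, with $f_i(t,x)=0$. For $y=x$ the solution of \eqref{ode} is zero, so for $y$ near $x$ it exists on $[0,T]$. Lemma~\ref{straight} therefore gives:

\smallskip
$(*)$ \emph{the map sending $b\in B_y$ to the endpoint of the solution of $\dot b=\sum f_i(t,y)\ell(X_i)$ starting at $b$ equals $\hat e^{\lambda(y)}(b)$, for a smooth $\lambda$ with $\lambda(x)=0$.}
\smallskip

(1) For a product $\hat\kappa_2\hat\kappa_1$, apply $(*)$ with $f=\lambda_1(y)$ followed by $f=\lambda_2(\kappa_1(y))$. The inverse of $\hat\kappa$ is given by $-\lambda\circ\kappa^{-1}$. If $X'_j=\sum a_{ji}X_i$ is a second generating system, an inner germ defined by $X'$ and $\lambda'$ is covered by $(*)$ with $f_i(t,y)=\sum_j\lambda'_j(y)a_{ji}(z(t,y))$. Here $z(\cdot,y)$ is the integral curve of $\sum\lambda_j'(y)X'_j$ starting at $y$.

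(2) By Lemma~\ref{inv}, conjugation replaces $X_i$ by the generating system $(\varphi^p_t)_*X_i$, and replaces $\lambda$ by $\lambda\circ(\varphi^p_t)^{-1}$.

(3) The curve $\gamma$ is also an integral curve of $X'$. By Lemma~\ref{inv}, $(\Phi'_t)^{-1}\Phi_t$ is the lifted flow of the smooth family $Z(t)=(\varphi_t')^*(X(t)-X'(t))$, which lies in $I_x\FF_c$. In a generating system minimal at $x$, the coefficients of $Z(t)$ must vanish at $x$. Evaluate them along the integral curves of $Z$ and apply $(*)$.

(4) The first claim is clear. The second follows from Lemma~\ref{inv} and from \eqref{duh} with $B=M$.
\end{proof}

The next statement is a form of the theorem of Garmendia and Villatoro \cite[Theorem 5.5]{GV} without slices; compare \cite{Fra} and \cite[Section 2.5]{LLR}. We include a proof for our conventions.

\begin{Proposition}\label{hprop}
The formula $h(p)=[\varphi^p]$, where the germ is taken at the source of $p$, defines a subductive functor $h\colon\PP(\FF)\to\HH(\FF)$. One has $h(p)=h(p')$ if and only if $p$ and $p'$ have the same source $x$ and $(\varphi^{p'})^{-1}\varphi^p\in K_x$.
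\end{Proposition}

\begin{proof}
Let $p_u$ be a plot, and fix $u_0$. By Lemma~\ref{straight} and compactness, we can subdivide time so that, for $u$ near $u_0$, the flow over the $j$th interval has the form $y\mapsto e^{\lambda_j(u,y)}(y)$ near the path. Here $\lambda_j$ is smooth and $(\lambda_j(u,y),y)$ lies in one of the sets $W_z$. By (H1), $\varphi^{p_u}$ is carried by a point of a composite of these sets which depends smoothly on $u$. Thus $h$ is a well-defined smooth functor.

Let $\beta$ be a bump function in $(0,1)$ with integral one. The point $(\lambda,y)\in W_z$ carries $e^\lambda$, which is the flow of the path $(y,\beta(t)\sum\lambda_iX_i,1)$. Products of such paths and of their reversals give local lifts of every plot of $\HH(\FF)$. Finally, the germs carried by $(0,x)\in W_x$ are exactly the elements of $K_x$, so the last assertion follows from (H1).
\end{proof}

\subsection{Reduced pseudo-bundles}

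\begin{Definition}
The \emph{reduced pseudo-bundle of order $k$} of $\pi_B$ is
\[
\Gb_k(\pi_B)=\bigsqcup_{x\in M}\Gamma_k(\pi_B)_x\big/K_x(\pi_B),
\]
with the quotient diffeology from $\Gamma_k(\pi_B)$. We write $\langle\sigma\rangle$ for the orbit of $\sigma$.
\end{Definition}

Since $\Gamma_k(\pi_B)\to M$ is a subduction, so is $\Gb_k(\pi_B)\to M$.

\begin{Proposition}\label{fixed}
An element of $\Gamma_k(\pi_B)_x$ is invariant to order $k$ if and only if it is fixed by $K_x(\pi_B)$. Consequently $\Gamma_k(\pi_B)^\FF$ is a diffeological subspace of $\Gb_k(\pi_B)$.
\end{Proposition}

\begin{proof}
Given an inner germ, put $w(s,y)=\hat e^{-s\lambda(y)}\big(\sigma(e^{s\lambda(y)}(y))\big)$. Then $w(0,\cdot)=\sigma$ and $w(1,\cdot)=\hat\kappa^{-1}\cdot\sigma$, and
\[
\partial_sw=d\hat e^{-s\lambda(y)}\Big(\sum\lambda_i(y)\,(\nabla_{X_i}\sigma)\big(e^{s\lambda(y)}(y)\big)\Big).
\]
If $\sigma$ is invariant to finite order $k$, this is $O(|y-x|^{k+1})$, so the $k$-jet of $\sigma$ is fixed. The case $k=\infty$ follows. If $k=\g$, then $\partial_sw$ vanishes for $y$ near $x$.

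Conversely, suppose that $\sigma$ is fixed, and let $Y=fX$ with $f\in I_x$ and $X\in\FF_c$. By Lemma~\ref{inner}(3), the flow of $\ell(Y)$ consists of inner germs. For $k\le\infty$, differentiating shows that $f\nabla_X\sigma$ has zero $k$-jet for every $f\in I_x$, which is invariance to order $k$. For $k=\g$, Baire's theorem gives an interval of times $s$ on which $\Fl^{\ell(Y)}_s\circ\sigma=\sigma\circ\Fl^Y_s$ holds on one fixed neighbourhood of $x$. Differentiating gives $f\nabla_X\sigma=0$ near $x$, and we take $f$ with an isolated zero at $x$.

Lastly, a plot of $\Gb_k(\pi_B)$ consisting of one-point orbits lifts locally to $\Gamma_k(\pi_B)$, and the lift necessarily lies in $\Gamma_k(\pi_B)^\FF$.
\end{proof}

\section{The reduced holonomy groupoids}\label{sec4}

\subsection{Lifting maps and the hierarchy}

Let $p=(x,X,d)$ be a leafwise path. We call a curve in $\Gb_k(\pi_B)$ over $\gamma$ \emph{horizontal} if, near each time, it is represented by a jointly smooth family of local sections $\sigma_t$ satisfying
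\begin{equation}\label{pt}
\partial_t\sigma_t+\nabla_{X'(t)}\sigma_t=0
\end{equation}
for some smooth family $X'$ in $\FF_c$ with $X'(t)-X(t)\in I_{\gamma(t)}\FF_c$.

\begin{Theorem}\label{lift}
Let $\pi_B$ be any singularly foliated bundle and let $k\le\g$. The formula
\[
L^k(p,\langle\sigma\rangle)(t)=\langle\Phi^p_t\cdot\sigma\rangle
\]
defines a smooth map $L^k\colon\PP(\FF)\times_M\Gb_k(\pi_B)\to\PP(\Gb_k(\pi_B))$. This curve is the unique horizontal curve over $\gamma$ starting at $\langle\sigma\rangle$. It depends on $X$ only through the classes of $X(t)$ modulo $I_{\gamma(t)}\FF_c$. On $\Gamma_k(\pi_B)^\FF$, the map $L^k$ is the lifting map of \cite[Theorem 4.10]{Mac}.
\end{Theorem}

\begin{proof}
The formula is well defined by Lemma~\ref{inner}(2), and the curve is constant wherever $X(t)$ vanishes. A plot of the domain lifts locally to a pair of plots $(p_u,\sigma_u)$ of $\PP(\FF)$ and $\Gamma_k(\pi_B)$. The diffeomorphisms $\Phi^{p_u}_t$ and $(\varphi^{p_u}_t)^{-1}$ depend smoothly on $(u,t)$, so $(u,t)\mapsto\Phi^{p_u}_t\cdot\sigma_u$ is smooth as a map into $\Gamma_k(\pi_B)$. Hence $L^k$ is smooth.

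Equation \eqref{pt} says that $t\mapsto\sigma_t(z(t))$ is an integral curve of $\ell(X'(t))$ whenever $z(t)$ is an integral curve of $X'(t)$. Its solutions near the graph of $\gamma$ are therefore $\sigma_t=\Phi'_{t,t_0}\cdot\sigma_{t_0}$, where $\Phi'_{t,t_0}$ is the lifted flow of $X'$ from time $t_0$. Taking $X'=X$ shows that our curve is horizontal. For general $X'$, parts (2) and (3) of Lemma~\ref{inner} give $\langle\sigma_t\rangle=\langle\Phi^p_t(\Phi^p_{t_0})^{-1}\cdot\sigma_{t_0}\rangle$. So the image of a horizontal curve under $(\Phi^p_t)^{-1}$ is locally constant. This proves uniqueness, and also the claim about dependence on $X$.

By Proposition~\ref{fixed} and Lemma~\ref{inner}(2), $\Phi^p_t$ preserves conservation laws, and on them our formula is that of \cite{Mac}.
\end{proof}

The endpoint map $T^k(p)\langle\sigma\rangle=\langle\Phi^p\cdot\sigma\rangle$ is a diffeomorphism between fibres, and $T^k$ is a transport functor in the sense of \cite[Definition 3.16]{Mac}. We define the \emph{reduced holonomy groupoid} $\Hb^k(\pi_B)$ as the diffeological quotient of $\PP(\FF)$ by the fibres of $T^k$. The product and the reversal of paths descend to make it a diffeological groupoid.

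\begin{Theorem}\label{hier}
The identity of $\PP(\FF)$ induces subductive morphisms $\Hb^k(\pi_B)\to\Hb^l(\pi_B)$ for all $l\le k\le\g$. It also induces a subductive morphism $\Hb^k(\pi_B)\to\HH(\pi_B^{k,\FF})$ whenever the latter groupoid is defined.
\end{Theorem}

\begin{proof}
The projection $\Gamma_k(\pi_B)\to\Gamma_l(\pi_B)$ is equivariant and surjective, by Borel's lemma when $l=\infty$. Hence $T^k(p)$ determines $T^l(p)$. It also determines its own restriction to $\Gamma_k(\pi_B)^\FF$. The induced maps are subductions because all the groupoids carry quotient diffeologies from $\PP(\FF)$.
\end{proof}

\begin{Remark}
Surjectivity can fail for conservation laws, and the hierarchy stated in \cite[Theorem 4.13]{Mac} then need not exist. Let $\FF$ be generated by $y\partial_y$ on $\RB$, with $\ell(y\partial_y)=y\partial_y+v\partial_v$ on $\RB\times\RB$. The invariant germs are $\sigma(y)=cy$. The isotropy group at $0$ is trivial in $\HH(\pi_B^{\g,\FF})$, whereas it is $\RB$ in $\HH(\pi_B^{0,\FF})$.
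\end{Remark}

\subsection{Agreement with the Androulidakis--Skandalis groupoid}

\begin{Theorem}\label{main}
Let $(M,\FF)$ be a singular foliation.
\begin{enumerate}
\item Suppose that $\pi_B$ has fibres of positive dimension and admits an invariant germ over each point. Then $h$ descends to a subductive morphism $\Hb^\g(\pi_B)\to\HH(\FF)$.
\item If $B=M\times Q$ with $\dim Q\ge1$, this morphism is an isomorphism of diffeological groupoids.
\end{enumerate}
\end{Theorem}

The proof needs two results. The first marks a given set with a single function.

\begin{Lemma}\label{marker}
Let $C\subset\RB^n$ be compact and nowhere dense, and let $x\in C$. There is a smooth function $\rho$ vanishing on $C$ with the following property. If $\psi$ is a germ of a diffeomorphism at $x$ and $c^{-1}|\rho|\le|\rho\circ\psi|\le c|\rho|$ near $x$ for some $c>0$, then $\psi$ fixes every point of $C$ near $x$.
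\end{Lemma}

\begin{proof}
The complement of $C$ is dense, so there are distinct points $y_1,y_2,\ldots\notin C$ whose set of accumulation points is $C$. Choose open balls $O_j$ centred at $y_j$, whose closures are disjoint and miss $C$. Choose smooth functions $\chi_j$, positive on $O_j$ and zero elsewhere. Put
\[
\rho(y)=\sum_j\epsilon_j|y-y_j|^{2j}\chi_j(y),
\]
with $\epsilon_j>0$ so small that the $j$th term has $C^j$ norm at most $2^{-j}$. Then $\rho$ is smooth, flat at every point outside $\bigcup O_j$, and positive on $O_j\setminus\{y_j\}$. So $y_j$ is the only point at which $\rho$ vanishes to order exactly $2j$. The inequalities imply that $\psi$ preserves the order of vanishing of $\rho$. Hence $\psi$ fixes all the $y_j$ near $x$, and by continuity it fixes $C$ near $x$.
\end{proof}

The second result provides the set to be marked.

\begin{Proposition}\label{rigid}
Each $x\in M$ lies in a compact nowhere dense subset $C$ of a coordinate neighbourhood with the following property. Let $\psi$ be a germ of a diffeomorphism at $x$ whose differential sends vectors tangent to leaves to vectors tangent to leaves. If $\psi$ fixes every point near $x$ that lies in $C$ or is a zero of $\FF$, then $\psi\in K_x$.
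\end{Proposition}

\begin{proof}
\emph{Step 1: the set $C$.} Choose coordinates with $x=0$, and a generating system on a neighbourhood of the closed unit ball $\overline N$. Let $\Omega$, respectively $\Omega_0$, be the set of points of $N\setminus\{0\}$ near which the leaf dimension is constant and positive, respectively zero. Then $Z=\overline N\setminus(\Omega\cup\Omega_0)$ is compact and nowhere dense, and it contains $0$ and $\partial\Omega$.

Choose foliated charts $c_j\colon(-3,3)^n\to U_j\subset\Omega$, $j\geq1$, with coordinates $w=(a,b)$ and plaques $b=\mathrm{const}$. In particular the first coordinate $w^1$ is leafwise. We arrange that the $U_j$ are locally finite in $\Omega$, that the sets $A_j=c_j([-1,1]^n)$ cover $\Omega$, and that
\[
\operatorname{diam}U_j\le d_j:=\dist(U_j,\RB^n\setminus\Omega).
\]
Put $A'_j=c_j([-2,2]^n)$.

For $y\in\Omega$, let $V_y\subset\RB^r$ be the orthogonal complement of the kernel of $\lambda\mapsto\sum\lambda_iX_i(y)$. These spaces vary smoothly with $y$, and $\lambda\mapsto e^\lambda(y)$ is a local diffeomorphism at $0$ from $V_y$ to the plaque of $y$. The inverse function theorem and the compactness of $A_j'$ give $\epsilon_j>0$ and $\eta_j\in(0,1/2)$ such that:
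\begin{enumerate}
\item[(a)] for $y\in A'_j$, the map $\lambda\mapsto e^\lambda(y)$ is injective on the ball of radius $\epsilon_j$ in $V_y$;
\item[(b)] for $y=c_j(a,b)\in A'_j$ and $|a'-a|\le\eta_j$, this ball contains a solution $\lambda=\Lambda_j(a,b,a')$ of $e^\lambda(y)=c_j(a',b)$. The map $\Lambda_j$ is smooth, and $\Lambda_j(a,b,a)=0$.
\end{enumerate}
Let $\delta_j$ be the reciprocal of a large integer, with $(j+1)\delta_j\leq1$. Two further smallness conditions on $\delta_j$ are imposed below, and neither depends on $\psi$. Define
\[
C_j=c_j\big(\{w\in[-2,2]^n:w^1\in\delta_j\mathbb Z\}\big),\qquad C=Z\cup\bigcup_jC_j .
\]
The set $C$ is compact by local finiteness and because $\partial\Omega\subset Z$. It is nowhere dense by Baire's theorem.

\emph{Step 2: solving $\psi(y)=e^{\lambda(y)}(y)$ on $\Omega$.} Represent $\psi$ near a closed ball $\overline{N'}\subset N$, centred at $0$, on which the hypotheses hold. Let $S_m\ge1$ be an increasing sequence bounding its derivatives of order at most $m$ on this ball. Let $N''$ be a concentric ball of less than half the radius, so small that it misses $A_j$ for all $j\le S_1$. From now on we consider only indices $j$ for which $A_j$ meets $N''$. For these, $j>S_1$. Also $U_j\subset N'$, since $0\notin\Omega$ and $\operatorname{diam}U_j\le d_j$.

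A point $c_j(a,b)\in A'_j$ is joined to a point of $C_j$ by a segment in the $w^1$ direction of coordinate length at most $\delta_j$. The image of this segment under $\psi$ is tangent to the leaves and starts at the same point of $C_j$. Its length is at most $j\delta_j$ times a constant depending only on $c_j$. We take $\delta_j\le\eta_j/2$ so small that any curve of this length starting in $A'_j$ stays in $U_j$ and changes its coordinates by at most $\eta_j/2$. The image then lies in a single plaque, so
\[
\psi(c_j(a,b))=c_j(a',b),\qquad|a'-a|\le\eta_j .
\]
Define $\lambda(c_j(a,b))=\Lambda_j(a,b,a')$. These definitions agree on overlaps, by (a) applied with the larger of the two radii. They give a smooth function $\lambda$ on $\Omega\cap N''$ with $\psi(y)=e^{\lambda(y)}(y)$. Moreover $g_j=\lambda\circ c_j$ is smooth on $[-2,2]^n$ and vanishes whenever $w^1\in\delta_j\mathbb Z$.

\emph{Step 3: flatness at the boundary of $\Omega$.} By the chain rule, the derivatives of $g_j$ of order at most $m$ are bounded by $\beta_{j,m}S_m^m$, where $\beta_{j,m}$ depends on neither $\psi$ nor $\delta_j$. Let $w\in[-1,1]^n$ and $|\alpha|\le j$. Consider the segment of length $(j+1)\delta_j$ that starts at $w$ in the $w^1$ direction. It has at least $j+1$ points with $w^1\in\delta_j\mathbb Z$, and at these points every derivative of $g_j$ in the other variables vanishes. By Rolle's theorem, each component of $\partial^\alpha g_j$ has a zero on the segment. Its value at $w$ is therefore at most $(j+1)\delta_j\beta_{j,|\alpha|+1}S_{|\alpha|+1}^{|\alpha|+1}$ in absolute value. Returning to the ambient coordinates, we obtain
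\[
|\partial^\alpha\lambda(y)|\le\delta_j\beta'_j\,S_{|\alpha|+1}^{|\alpha|+1}\qquad(y\in A_j,\ |\alpha|\le j),
\]
where $\beta'_j$ again depends on neither $\psi$ nor $\delta_j$. Our last condition is $\delta_j\beta'_j\le d_j/j$. It gives
\[
|\partial^\alpha\lambda(y)|\le j^{-1}S_{|\alpha|+1}^{|\alpha|+1}\dist(y,\RB^n\setminus\Omega)\qquad(y\in A_j,\ |\alpha|\le j).
\]

As $y\in\Omega$ tends to a point of $N''\setminus\Omega$, any index $j$ with $y\in A_j$ tends to infinity. Hence every derivative of $\lambda$ is $o(\dist(y,\RB^n\setminus\Omega))$, and the extension of $\lambda$ by zero is smooth on $N''$. The points of $N''\setminus\Omega$ lie in $Z$ or in $\Omega_0$, so $\psi$ fixes them. Thus $\psi(y)=e^{\lambda(y)}(y)$ throughout $N''$, and $\lambda(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Since $T^\g$ and $h$ respect products and reversals, it suffices to consider a path $p$ from $x$ to $x$ with $T^\g(p)=\id$, and to show that $\varphi=\varphi^p$ lies in $K_x$. We first prove the following claim.

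\smallskip
\emph{For each compact nowhere dense set $C\ni x$ in a coordinate neighbourhood, there is $\kappa\in K_x$ such that $\kappa^{-1}\varphi$ fixes $C$ near $x$.}
\smallskip

Let $\sigma_0$ be an invariant germ at $x$, and choose fibre coordinates $v$ near $\sigma_0(x)$ in which $\sigma_0=0$. Put $\sigma=(\rho,0,\dots,0)$, with $\rho$ as in Lemma~\ref{marker}. As $T^\g(p)=\id$, there is an inner germ $\hat\kappa$ such that $\Psi=\hat\kappa^{-1}\Phi^p$ fixes the germ $\sigma$. The orbit of $\sigma_0$ is a single point by Proposition~\ref{fixed}, so both $\Phi^p$ and $\hat\kappa$ fix $\sigma_0$. Hence $\Psi(y,v)=(\psi(y),G(y,v))$, where $\psi=\kappa^{-1}\varphi$, $G(y,0)=0$ and $\partial_vG(x,0)$ is invertible. It follows that $|G(y,v)|$ is comparable to $|v|$ near $(x,0)$. Since $\sigma(\psi(y))=G(y,\sigma(y))$, Lemma~\ref{marker} proves the claim.

Next, $\varphi$ fixes all zeros of $\FF$ near $x$. Otherwise there are zeros $z_j\to x$ with $\varphi(z_j)\ne z_j$. The claim, applied to $C=\{x,z_1,z_2,\dots\}$, gives $\varphi(z_j)=\kappa(z_j)=z_j$ for large $j$, which is a contradiction.

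Now apply the claim to the set $C$ of Proposition~\ref{rigid}. By Lemmas~\ref{inv} and~\ref{inner}(4), $\psi=\kappa^{-1}\varphi$ satisfies all the hypotheses of that proposition. So $\psi\in K_x$, and hence $\varphi\in K_x$. The induced morphism is a subduction because $h$ is.

(2) Constant sections are invariant, so (1) applies. Conversely, if $h(p)=h(p')$, then
\[
(\Phi^{p'})^{-1}\Phi^p=\big((\varphi^{p'})^{-1}\varphi^p\big)\times\id_Q
\]
is an inner germ, and so $T^\g(p)=T^\g(p')$. The two groupoids are thus quotients of $\PP(\FF)$ by subductions with the same fibres.
\end{proof}

If the fibre is a point, all isotropy groups of $\Hb^\g(\pi_B)$ are trivial, so the bound on the fibre dimension is sharp. The other hypothesis in (1) cannot be dropped either.

\begin{Example}
Let $\FF$ be generated by $y\partial_y$ on $\RB$, and let $\ell(y\partial_y)=y\partial_y+\partial_\theta$ on $\RB\times S^1$. There is no invariant $1$-jet at $0$. An inner germ at $0$ acts by
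\[
(\hat\kappa^{-1}\cdot\sigma)(y)=\sigma\big(y\exp\lambda(y)\big)-\lambda(y).
\]
By the implicit function theorem, any two germs with the same value at $0$ lie in the same orbit. So the flow for time $2\pi$ acts trivially on $\Gb_\g(\pi_B)_0=S^1$. It does not lie in $K_0$, whose elements have derivative $1$ at $0$.
\end{Example}

\subsection{Real analytic foliations}

We call $\FF$ \emph{real analytic} if $M$ is real analytic and $\FF$ is locally generated, over the smooth functions, by real analytic vector fields. By Theorems~\ref{hier} and~\ref{main}, each $\Hb^k(\pi_{M\times\RB})$ is a quotient of $\HH(\FF)$.

\begin{Theorem}\label{analytic}
Let $\FF$ be real analytic.
\begin{enumerate}
\item The morphism $\HH(\FF)\to\Hb^\infty(\pi_{M\times\RB})$ is an isomorphism of diffeological groupoids.
\item For each $x$ there is a finite $k$ such that $\HH(\FF)\to\Hb^k(\pi_{M\times\RB})$ is injective on the identity component of $\HH(\FF)^x_x$. If the leaf $L$ through $x$ has virtually polycyclic fundamental group, $k$ can be chosen so that this morphism is bijective over $L$.
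\end{enumerate}
\end{Theorem}

We use the strong approximation theorem \cite{PP,Wav} combined with Artin's theorem \cite{Art}; see \cite{Ron} for a survey. The statement we need is as follows.

\smallskip
(SA) \emph{Let $G(\lambda,y)$ be a vector of real convergent power series. Suppose that for every $k$ the equation $G(\lambda(y),y)=0$ has, modulo $(y)^{k+1}$, a formal solution with $\lambda(0)=0$. Then it has a convergent solution with $\lambda(0)=0$.}
\smallskip

Let $D_k$ denote the group of germs of diffeomorphisms of $(\RB^n,0)$ having the $k$-jet of the identity.

\begin{Lemma}\label{poly}
For each finite $k\ge1$ there are a polynomial $f$ and an integer $k'$ such that every germ $\psi$ of a diffeomorphism of $(\RB^n,0)$ with $j^{k'}(f\circ\psi)=j^{k'}f$ lies in $D_k$.
\end{Lemma}

\begin{proof}
For $n=1$ take $f(y)=y$ and $k'=k$. For $n\ge2$, choose an odd $m\ge k+2$ so large that there are distinct positive integers $a_1,\dots,a_n\le m-2$ with sum $m+1$. Put $f=\sum y_i^m+y^a$ and $k'=m+k$.

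The linear part $A$ of $\psi$ preserves $\sum y_i^m$. It therefore preserves the Hessian determinant of this form up to a constant, and that determinant is a multiple of $\prod y_i^{m-2}$. So $A$ is a monomial matrix, and it is a permutation matrix because $m$ is odd. Compare the terms of degree $m+1$ modulo the ideal $(y_1^{m-1},\dots,y_n^{m-1})$. This gives $(Ay)^a=y^a$, whence $A=1$.

Suppose that $\psi=\id+v+\cdots$, with $v$ homogeneous of degree $l$ and $2\le l\le k$. The terms of degree $m-1+l$ give $\sum y_i^{m-1}v_i=0$. Since $l<m-1$, the summands have no monomial in common. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Take analytic coordinates centred at $x$. For $k\geq1$, let $N_k$ be the normal subgroup of $\HH(\FF)^x_x$ consisting of the classes of carried germs that lie in $D_k$. Let $f$ and $k'$ be as in Lemma~\ref{poly}. If a loop $p$ at $x$ has $T^{k'}(p)=\id$, then $j^{k'}(f\circ\kappa^{-1}\varphi^p)=j^{k'}f$ for some $\kappa\in K_x$, so $h(p)\in N_k$. It therefore suffices to prove that $\bigcap N_k$ is trivial, and that for large $k$ the group $N_k$ has trivial intersection with the subgroups in question in (2).

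(1) Build the sets $W_z$ from generators that are analytic near $z$, and take them so small that $e^\lambda(y)$ is analytic on $W_z$. Every element of $\HH(\FF)$ then carries an analytic germ, namely a composite of maps $e^\lambda$ with $\lambda$ constant. Let $\varphi$ be such a germ with $[\varphi]\in\bigcap N_k$. Then $\varphi\in K_xD_k$ for every $k$. In other words, the convergent system
\[
e^{\lambda}(y)-\varphi(y)=0
\]
has solutions $\lambda(y)$ with $\lambda(0)=0$ to every finite order. By (SA) it has a convergent one. So $\varphi\in K_x$ and $[\varphi]=1_x$.

(2) Let $J^k$ be the real algebraic group of $k$-jets of diffeomorphisms of $(\RB^n,0)$, and let $K^k\subset J^k$ be the image of $K_x$. When $\lambda(0)=0$, the $k$-jet of $y\mapsto e^{\lambda(y)}(y)$ is a polynomial function of the $k$-jet of $\lambda$. So $K^k$ is a semialgebraic subgroup, and in particular it is closed. The kernel $E_k$ of $J^{k+1}\to J^k$ is a vector group. Its subgroup $E_k\cap K^{k+1}$ is semialgebraic, hence closed with finitely many components, hence a linear subspace. Taking $(k+1)$-jets of representatives in $D_k$ embeds $N_k/N_{k+1}$ in $E_k/(E_k\cap K^{k+1})$. Thus $N_k/N_{k+1}$ is torsion-free.

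Let $H^0$ be the identity component of $\HH(\FF)^x_x$. Taking $k$-jets defines a homomorphism from $H^0$ to the quotient by $K^k$ of the normaliser of $K^k$ in $J^k$. It is continuous by the description of the exponential map in (H2), and its kernel is $N_k\cap H^0$. These kernels form a decreasing sequence of closed subgroups, so their identity components are eventually equal. By (1), they are eventually trivial. For large $k$, the group $N_k\cap H^0$ is therefore a discrete normal subgroup of a connected Lie group, hence finitely generated and abelian. If $\pi_1(L)$ is virtually polycyclic, it follows from (H2) that $N_k$ is virtually polycyclic as well.

In a virtually polycyclic group, a decreasing sequence of normal subgroups with torsion-free successive quotients is eventually constant, because each strict inclusion lowers the Hirsch length. By (1), the groups $N_k\cap H^0$ are therefore eventually trivial, and so are the $N_k$ under the hypothesis on $\pi_1(L)$. Injectivity on one isotropy group gives injectivity over $L$ by transitivity.
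\end{proof}

\begin{Remark}
Part (1) fails for smooth foliations. The time-one flow of $\exp(-1/y^2)\partial_y$ has trivial infinite jet at $0$. It is not inner for the foliation this field generates, since that would force $\lambda(y)=1$ for $y\ne0$. In the same way, the foliations generated by $y^{k+1}\partial_y$ show that the order in (2) must depend on $\FF$.
\end{Remark}

\subsection{The holonomy of conservation laws}

\begin{Theorem}\label{conj}
Suppose that $\pi_B$ admits an invariant germ over each point. The transport of invariant germs along $p$ depends only on the homotopy class of $\gamma$ in its leaf, relative to the endpoints. Consequently:
\begin{enumerate}
\item the isotropy groups of $\HH(\pi_B^{\g,\FF})$ are countable;
\item if $\FF$ is not regular, $\HH(\pi_B^{\g,\FF})$ is not isomorphic to $\HH(\FF)$, even as an abstract groupoid;
\item for $q\ge1$, the groupoids $\HH(\pi_{M\times\RB^q}^{\g,\FF})$ and $\HH(\FF)$ coincide if and only if $\FF$ is regular.
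\end{enumerate}
\end{Theorem}

\begin{proof}
As $\FF$ is locally finitely generated, an invariant germ is represented by a section that is invariant on an open set. Let $L$ be a leaf with its manifold topology, and let $E\to L$ be the pullback of the \'etale space of the sheaf of invariant sections. An invariant section is a stationary solution of \eqref{pt}. It is therefore unchanged, on a smaller domain, by lifted flows over short times. So for an invariant germ $\sigma$, the curve $t\mapsto\Phi^p_t\cdot\sigma$ is a continuous lift of $\gamma$ to $E$. It remains to see that $E\to L$ is a covering.

Let $y\in L$, and choose $Y_1,\dots,Y_m\in\FF_c$ whose values at $y$ form a basis of $T_yL$. Put
\[
\Theta(a)=\Fl^{\ell(Y_m)}_{a_m}\circ\cdots\circ\Fl^{\ell(Y_1)}_{a_1},
\]
and let $\theta(a)$ be the map of $M$ that it covers. Then $a\mapsto\theta(a)(y)$ is a chart of $L$ near $a=0$. For fixed $a^0$, Lemma~\ref{inv} expresses $\Theta(a)\Theta(a^0)^{-1}$ as a composite of lifted flows of fixed elements of $\FF_c$, for the times $a_i-a_i^0$. Hence for each $\sigma\in E_y$, the germs $\Theta(a)\cdot\sigma$ with $a$ near $a^0$ are represented by a single section. Thus $a\mapsto\Theta(a)\cdot\sigma$ is a continuous section of $E$ over the chart. These sections have open images, and they partition $E$ over the chart because $\Theta(a)$ is bijective on stalks. So $E\to L$ is a covering, and transport is its monodromy.

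Part (1) follows because $\pi_1(L)$ is countable. If $\FF$ is not regular, then $\mathfrak g_x\ne0$ for some $x$, and $\HH(\FF)^x_x$ is uncountable by (H2). This proves (2) and one implication in (3).

For the other implication, which is contained in \cite[Theorem 4.15]{Mac} when $q=n$, let $\FF$ be regular. A loop that fixes all invariant germs preserves the transverse coordinates $b$ of a foliated chart. Its flow then has the form $(a,b)\mapsto(a+\lambda(a,b),b)$ with $\lambda(x)=0$, and so lies in $K_x$. Conversely, $K_x$ fixes invariant germs by Proposition~\ref{fixed}.
\end{proof}

\begin{Remark}\label{haef}
In \cite[Conjecture 4.17]{Mac}, $\FF$ is defined by a codimension $q$ Haefliger structure, and the groupoids in (3) are conjectured to coincide if and only if this structure is regular. A regular Haefliger structure defines a regular foliation, so (3) proves the ``if'' part. It also proves the ``only if'' part for the foliation itself, which is the claim that conservation laws never capture all the holonomy of a singular foliation. The Haefliger structure need not be regular, however. The map $(a,b)\mapsto b^3$ is a singular Haefliger structure on $\RB^2$ whose level sets are the leaves of $\partial_a$, and for this foliation the two groupoids coincide.
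\end{Remark}

Finally, other bundles and other orders do not repair the loss.

\begin{Proposition}\label{nogo}
Let $\FF$ be the foliation of $\RB^2$ generated by the Euler field $Z=y_1\partial_1+y_2\partial_2$ and all homogeneous quadratic vector fields. There is a leafwise path $p$ from $0$ to $0$ with $h(p)\ne1_0$ which acts trivially on $\Gamma_k(\pi_B)^\FF_0$ for every singularly foliated bundle $\pi_B$ and every $k$.
\end{Proposition}

\begin{proof}
Let $p$ realise the time-one flow $\varphi(y)=(y_1,y_2+y_1^2)$ of $y_1^2\partial_2$ near $0$. The $2$-jet of an element of $K_0$ has the form $y\mapsto(1+l(y))y$ with $l$ linear. So $\varphi\notin K_0$, and $h(p)\ne1_0$.

In a local trivialisation of $B$, write $\ell(X)=X+\vartheta(X)$ with $\vartheta(X)$ vertical. By linearity, $y_2^2\vartheta(y_1^2\partial_i)=y_1^2\vartheta(y_2^2\partial_i)$. Hadamard's lemma then gives $\vartheta(y_1^2\partial_i)=y_1^2A_i$ with $A_i$ smooth. For $X=\sum X^i\partial_i$ in $\FF$, we obtain $\ell(X)=\sum X^i(\partial_i+A_i)$ where $y_1\ne0$, and hence everywhere. The fields $\partial_i+A_i$ commute where $y_1\ne0$, since $\ell$ preserves brackets, and hence they commute everywhere. By the Frobenius theorem, each point of $B_0$ has a neighbourhood with fibre coordinates in which $\ell$ is the trivial lift.

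In such coordinates, invariance of $\sigma$ to finite order $k$ gives $Z\sigma=O(|y|^k)$, so $\sigma-\sigma(0)=O(|y|^k)$. Since $\varphi^{-1}(y)-y=O(|y|^2)$, the section $\sigma\circ\varphi^{-1}$ has the same $k$-jet as $\sigma$. This covers all $k\le\infty$. The case $k=\g$ follows from Theorem~\ref{conj}, because $\gamma$ is constant.
\end{proof}

\section{Outlook}\label{sec5}

We mention two questions that our arguments leave open.

The first concerns uniformity. The order in Theorem~\ref{analytic}(2) depends on the point, and our proof gives no bound for it. When $M$ is compact and $\FF$ is real analytic, we do not know whether a single finite order is faithful on the identity components of all the isotropy groups.

The second concerns linearity. The fibres of $\Gb_\g(\pi_{M\times\RB})$ are orbit spaces and carry no evident linear structure. It would be useful to have a geometrically natural vector pseudo-bundle, defined locally from $\FF$, on which $\HH(\FF)$ acts faithfully. In the analytic case, Theorem~\ref{analytic} suggests trying the polynomial functions on jets that are invariant under inner germs.

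\end{document}
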